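# Optimal kernel conditions for the Schatten class membership of commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei and Zhang proved that the Schatten norms of $[T,M_b]$ are equivalent to Besov or Sobolev norms of $b$ when $T$ is a non-degenerate singular integral with a Hölder continuous kernel. We replace their hypotheses by necessary and sufficient ones in three settings.

(a) For general kernels we find exactly which moduli of continuity are admissible. In particular, the case they left open has a negative answer.

(b) For every $p>n\ge1$ we characterize all Fourier multipliers for which the $S_p$ theorem holds.

(c) For a homogeneous multiplier in dimension $n\geq2$, the theorem holds if and only if the multiplier is a non-constant element of $H^{n/p}_p(\mathbb S^{n-1})$. This includes the weak-type endpoint $p=n$.

## 1. Introduction

The commutator of the Hilbert transform with a multiplication operator is essentially a pair of Hankel operators. Peller [P] showed that it belongs to the Schatten class $S_p$ exactly when its symbol lies in a Besov space. Janson and Wolff [JW] treated smooth homogeneous kernels on $\mathbb R^n$, $n\ge2$, and Janson and Peetre [JP] placed both results in their theory of paracommutators. At the critical index $p=n$, the weak class $S_{n,\infty}$ corresponds to a Sobolev space [RS, CST, LMSZ]. More recently, Wei and Zhang [WZ] and Hytönen [H2] reached general Calderón–Zygmund kernels. Our purpose is to determine what these theorems really require of the operator.

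A *modulus* is a continuous, concave, non-decreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Let $CZ(\omega)$ be the class of bounded operators on $L_2(\mathbb R^n)$ that are given off the diagonal by a kernel satisfying
$$
|K(x,y)|\le \frac{C}{|x-y|^{n}},\qquad |K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le \frac{C}{|x-y|^n}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big) \tag{1.1}
$$
for $|x-y|>2|x-x'|$. Such an operator is *non-degenerate* if, for some $c>0$ and all $y$ and $r>0$, there is $x$ with $|x-y|\ge r$ and $|K(x,y)|+|K(y,x)|\ge cr^{-n}$.

Put $C_{T,b}=[T,M_b]$ and
$$
\|b\|_{\mathbf B_p}^p=\iint_{\mathbb R^n\times\mathbb R^n}\frac{|b(x)-b(y)|^p}{|x-y|^{2n}}\,dx\,dy .
$$
Let $1<p<\infty$ and $p\ge n$. We say that $T$ has **property $(\mathrm P_p)$** if, for all locally integrable complex-valued $b$,
$$
\|C_{T,b}\|_{S_p}\approx\|b\|_{\mathbf B_p}\quad\text{when } p>n,\qquad\qquad \|C_{T,b}\|_{S_{n,\infty}}\approx\|\nabla b\|_{n}\quad\text{when }p=n .
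$$
This includes the assertion that the two sides are finite simultaneously. We call "$\lesssim$" the *upper estimate* and "$\gtrsim$" the *lower estimate*. The characterizations in [WZ, Theorems 1.3 and 1.4] then read as follows; see [H2] for metric spaces and for the symmetric form of non-degeneracy used here.

**Theorem 1.1** ([WZ], [H2]). *If $0<\alpha\le1$ and $\alpha>1/p-1/2$, then every non-degenerate $T\in CZ(t^\alpha)$ has property $(\mathrm P_p)$.*

For $n=1$ and $1<p<2$, Wei and Zhang state this for $\alpha\ge1/2$ and prove it in the above range. They leave open whether it holds for all $0<\alpha<1/2$.

For Fourier multipliers $m(D)$, where $D=-\mathrm i\nabla$, a recent theorem of Frank contains the following endpoint bound.

**Theorem 1.2** ([F, Theorem 1]). *If $n\ge2$, then $\|C_{m(D),b}\|_{S_{n,\infty}}\lesssim_n\|\nabla m\|_{L_{n,\infty}}\|\nabla b\|_n$.*

We now state our three main results. Call $(n,p)$ *exceptional* if $n=1<p<2$ or $n=p=2$.

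**Theorem 1.3.** *Let $1<p<\infty$, $p\ge n$, and let $\omega$ be a modulus.*

(1) *Sufficiency: Suppose that $(n,p)$ is not exceptional, or that*
$$
\int_0^1\omega(t)^p\,t^{p/2-2}\,dt<\infty. \tag{1.2}
$$
*Then every $T\in CZ(\omega)$ satisfies the upper estimate, and every non-degenerate one has property $(\mathrm P_p)$.*

(2) *Necessity: Suppose that $(n,p)$ is exceptional and (1.2) fails. Then there are a non-degenerate convolution operator $T\in CZ(\omega)$ and $b\in C_c^\infty$ such that $C_{T,b}\notin S_p$ if $n=1$, and $C_{T,b}\notin S_{2,\infty}$ if $n=2$.*

(3) *If $n=1<p<2$ and $T\in CZ(t^{1/p-1/2})$, then $\|C_{T,b}\|_{S_{p,\infty}}\lesssim\|b\|_{\mathbf B_p}$.*

For translation invariant operators we dispense with (1.1) altogether. Write $\delta_hm=m(\cdot+h)-m$. For a finitely supported scalar sequence $\lambda=(\lambda_j)_{j\in\mathbb Z}$ and vectors $\mathbf h=(h_j)$ with $2^j\le|h_j|\le2^{j+1}$, let
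$$
\mathcal S_m(\lambda,\mathbf h)=\Big\|\Big(\sum_j\big|\lambda_j2^{-jn/p}\,\delta_{h_j}m\big|^2\Big)^{1/2}\Big\|_{p}.
$$
Consider the following two conditions, each required uniformly in $\lambda$ and $\mathbf h$:
$$
\textbf{(U)}\quad \mathcal S_m(\lambda,\mathbf h)\lesssim\|\lambda\|_{\ell_p},\qquad\qquad \textbf{(L)}\quad \mathcal S_m(\lambda,\mathbf h)\gtrsim\|\lambda\|_{\ell_p}.
$$

**Theorem 1.4.** *Let $1\le n<p<\infty$, $m\in L_\infty(\mathbb R^n)$ and $T=m(D)$.*

(1) *$T$ satisfies the upper estimate if and only if (U) holds. The best constants are comparable.*

(2) *$T$ has property $(\mathrm P_p)$ if and only if (U) and (L) hold.*

Comparing the $\ell_2$ and $\ell_p$ norms shows that one of the two conditions can always be tested on single terms:
$$
p\le2:\ \ \mathrm{(U)}\iff\|\delta_hm\|_p\lesssim|h|^{n/p};\qquad p\ge2:\ \ \mathrm{(L)}\iff\|\delta_hm\|_p\gtrsim|h|^{n/p}. \tag{1.3}
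$$
In the setting of Janson and Wolff the answer is a Bessel potential space on the sphere.

**Theorem 1.5.** *Let $2\le n\le p<\infty$, and let $m\in L_\infty(\mathbb R^n)$ be homogeneous of degree zero. Then $m(D)$ has property $(\mathrm P_p)$ if and only if $m$ is non-constant and $m|_{\mathbb S^{n-1}}\in H^{n/p}_p(\mathbb S^{n-1})$.*

*In particular, $(\mathrm P_p)$ holds for the singular integral with kernel $\Omega(z/|z|)|z|^{-n}$ whenever $0\ne\Omega\in L_{p'}(\mathbb S^{n-1})$ has mean zero.*

Let us compare these statements with the literature. For $\omega(t)=t^\alpha$, condition (1.2) says $\alpha>1/p-1/2$. So the question in [WZ] has a negative answer, and Theorem 1.1 fails already at $\alpha=1/p-1/2$. In the plane, (1.2) is the square Dini condition.

The non-exceptional cases of Theorem 1.3(1), and its lower estimates, are known [JW, H2, H3]. We include their short proofs. Hytönen [H2] also allows certain Dini-type moduli in the upper estimates. Our contribution in Theorem 1.3 is the exact threshold in the exceptional cases.

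The Schur multiplier hypotheses of [JP] require a homogeneous $m$ to be Hölder continuous of order greater than $n/p$. Theorem 1.1 requires a Hölder continuous kernel. Theorems 1.4 and 1.5 assume nothing about the kernel, which may be a distribution. We know of no earlier characterization of the admissible multipliers for $p\neq2$. For $p=n$, the upper estimate in Theorem 1.5 comes from Theorem 1.2, and we add the lower estimate and the necessity of the condition. All our results are Euclidean and unweighted.

The main tool is Proposition 3.3, which bounds $\sum_if_i\,g_i(D)$ in $S_p$ by a commutative square function. It is derived from the noncommutative Burkholder inequality. It gives the upper estimate in Theorem 1.4 directly, and the lower estimate by duality. Theorem 1.3 rests on low-rank approximation of Whitney blocks.

Sections 2 and 3 contain the tools. Theorem 1.3 is proved in Sections 4 and 5, Theorem 1.4 in Sections 6 and 7, and Theorem 1.5 in Section 8. Throughout,
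$$
s=n/p,\qquad \kappa=n(1/p-1/2)_+<s,\qquad p_*=\min\{p,2\},\qquad p^*=\max\{p,2\}.
$$
Inner products are linear in the first variable, and $|A|^2=A^*A$ for an operator $A$.

## 2. Preliminaries

### 2.1. Littlewood–Paley decomposition and Besov spaces

We write $e_h(x)=e^{\mathrm ih\cdot x}$, $\tau_yf=f(\cdot-y)$ and $\theta_r=r^{-n}\theta(\cdot/r)$. The *spectrum* of a function is the support of its Fourier transform.

Fix a real radial $\varphi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. Put
$$
\psi=\varphi-\varphi(2\,\cdot),\qquad P_k=\varphi(2^{-k}D),\qquad \Delta_k=\psi(2^{-k}D).
$$
These operators will act both on $b$ and on $m$.

Let $\rho(x)=(1+|x|)^{-n-1}$. For $1\le q\le p<\infty$ and any $r_i>0$,
$$
\big\|(\rho_{r_i}*|g_i|)_i\big\|_{L_p(\ell_q)}\lesssim\Big\|\Big(\sum_i\rho_{r_i}*|g_i|^q\Big)^{1/q}\Big\|_p\lesssim\|(g_i)_i\|_{L_p(\ell_q)}. \tag{2.1}
$$
The first step is Jensen's inequality. For the second, pair the sum with a function in $L_{(p/q)'}$ and use the boundedness of the Hardy–Littlewood maximal operator $\mathcal M$.

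For $p>n$ we have $0<s<1$ and $\mathbf B_p=\dot B^s_{p,p}$. We use three standard facts.

- **(B1)** If $\hat\theta\in C_c^\infty(\mathbb R^n\setminus\{0\})$, then $\sum_j2^{jn}\|\theta_{2^{-j}}*b\|_p^p\lesssim_\theta\|b\|_{\mathbf B_p}^p$.
- **(B2)** If $b_j$ has spectrum in $B(0,2^{j+2})$, then $\|\sum_j b_j\|_{\mathbf B_p}^p\lesssim\sum_j2^{jn}\|b_j\|_p^p$. The series converges in $\mathbf B_p$ when the right side is finite.
- **(B3)** The functions with $\hat b\in C_c^\infty(\mathbb R^n\setminus\{0\})$ are dense in $\mathbf B_p$. Convergence in $\mathbf B_p$ implies convergence in $L_1^{\rm loc}$ modulo constants.

### 2.2. Commutators and products

We identify a function with the operator of multiplication by it. The commutator is the form
$$
\langle C_{T,b}u,v\rangle=\int b\,\big(u\,\overline{T^*v}-(Tu)\,\bar v\big),\qquad u,v\in C_c^\infty. \tag{2.2}
$$
This makes sense for $b\in L_2^{\rm loc}$. If $T=m(D)$, it makes sense for all $b\in L_1^{\rm loc}$, because $Tu$ and $T^*v$ are smooth. For $T\in CZ(\omega)$ and $b\notin L_2^{\rm loc}$, we use only that $C_{T,b}$ has the kernel $(b(y)-b(x))K(x,y)$ off the diagonal.

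Since $m(D)e_h=e_hm(D+h)$, bounded functions $f$ satisfy
$$
[m(D),e_hf]=e_h\big((\delta_hm)(D)f+[m(D),f]\big). \tag{2.3}
$$
Let $f,g$ be bounded, let $f$ have compact spectrum, and let $\tilde f,\tilde g$ be Schwartz functions. Computing the kernel on the Fourier side gives
$$
\operatorname{Tr}\big(g(D)f\,(\tilde g(D)\tilde f)^*\big)=(2\pi)^{-n}\langle f,\tilde f\rangle\langle g,\tilde g\rangle. \tag{2.4}
$$

**Lemma 2.1.** *Let $1<p<\infty$ and $rr'\ge1$. If $f,g\in L_p$ have spectra in $B(0,r)$ and $B(0,r')$, then*
$$
\|fg(D)\|_{S_p}+\|g(D)f\|_{S_p}\lesssim(rr')^{\kappa}\|f\|_p\|g\|_p .
$$

*Proof.* For $p\ge2$ this is the Kato–Seiler–Simon inequality [S, Theorem 4.1], which needs no assumption on the spectra.

For $p<2$, rescale to $r'=1$. The Birman–Solomyak inequality [S, Theorem 4.5] bounds the left side by $C\|f\|_{\ell_p(L_2)}\|g\|_{\ell_p(L_2)}$, where the $L_2$ norms are taken over unit cubes. For $r\ge1$, the operator $\varphi(D/r)$ maps $L_1$ to $\ell_1(L_2)$ with norm $O(r^{n/2})$, and it is uniformly bounded on $L_2$. Hence it maps $L_p$ to $\ell_p(L_2)$ with norm $O(r^\kappa)$. Apply this to $f=\varphi(D/r)f$ and $g=\varphi(D)g$. ∎

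### 2.3. Noncommutative martingales

A countable measurable partition $\mathcal P$ of $\mathbb R^n$ defines a trace-preserving conditional expectation $E(A)=\sum_{Q\in\mathcal P}1_QA1_Q$ on $B(L_2)$. Let $E_0,E_1,\dots$ come from successively coarser partitions, and let $2\le p<\infty$.

If $d_\nu=E_\nu d_\nu$ and $E_{\nu-1}d_\nu=0$, the Burkholder inequality of Junge and Xu [JX] gives
$$
\Big\|\sum_\nu d_\nu\Big\|_{S_p}\lesssim_p\Big(\sum_\nu\|d_\nu\|_{S_p}^p\Big)^{1/p}+\Big\|\sum_\nu E_{\nu-1}(d_\nu^*d_\nu+d_\nu d_\nu^*)\Big\|_{S_{p/2}}^{1/2}. \tag{2.5}
$$
For $Z_\nu\ge0$, Junge's dual Doob inequality [J] gives
$$
\Big\|\sum_\nu E_\nu Z_\nu\Big\|_{S_{p/2}}\lesssim_p\Big\|\sum_\nu Z_\nu\Big\|_{S_{p/2}}. \tag{2.6}
$$

## 3. Some key lemmas

In this section $1<p<\infty$, with no relation to $n$. The first lemma adapts the usual interpolation proof of the Kato–Seiler–Simon inequality.

**Lemma 3.1.** *If $p\ge2$ and $f_i,g_i\in L_p\cap L_\infty$, then*
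$$
\Big\|\sum_i|f_ig_i(D)|^2\Big\|_{S_{p/2}}^{1/2}\le\big\|(\|f_i\|_p\,g_i)_i\big\|_{L_p(\ell_2)} .
$$

*Proof.* We may assume that the family is finite and $\|f_i\|_p=1$. Write $g_i=\gamma_iW$, where $W=(\sum|g_i|^2)^{1/2}$ and $\sum|\gamma_i|^2\le1$. Consider the analytic family
$$
A_z=\big(|f_i|^{pz/2}\,(\gamma_iW^{pz/2})(D)\big)_i:\ L_2\to\ell_2(L_2).
$$
For $\operatorname{Re}z=0$ it is a contraction. For $\operatorname{Re}z=1$ we have $\|A_z\|_{S_2}^2\le\int W^p$. Hence $\|A_{2/p}\|_{S_p}\le\|W\|_p$, which is the assertion. ∎

**Lemma 3.2.** *Let $(Y_i)_{i\in\mathbb Z}$ be a finitely supported sequence in $S_p$. Suppose that the distribution kernel of $Y_i$ is supported in $\{2^{-i-1}\le|x-y|\le2^{-i+1}\}$.*

(1) *If $p\le2$, then $\|\sum Y_i\|_{S_p}^p\lesssim\sum\|Y_i\|_{S_p}^p$.*

(2) *Let $p\ge2$ and $L\in\mathbb N$. Suppose that $Z_i\ge0$ satisfies $1_Q(Y_i^*Y_i+Y_iY_i^*)1_Q\le1_QZ_i1_Q$ for all axis-parallel cubes $Q$ of side at most $2^{-i-L}$. Then*
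$$
\Big\|\sum_i Y_i\Big\|_{S_p}\lesssim(1+L)\Big[\Big(\sum_i\|Y_i\|_{S_p}^p\Big)^{1/p}+\Big\|\sum_i Z_i\Big\|_{S_{p/2}}^{1/2}\Big].
$$

*Proof.* (1) Take $\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ equal to $1$ near $\{1/2\le|z|\le2\}$. Let $\Gamma_i$ multiply kernels by $\chi(2^i(x-y))$, so that $\Gamma_iY_i=Y_i$. Each $\Gamma_i$ is an integral of the conjugations $A\mapsto e_hAe_{-h}$, and its norm on $S_1$ is at most $\|\hat\chi\|_1$.

Thus $(A_i)\mapsto\sum\Gamma_iA_i$ is bounded from $\ell_1(S_1)$ to $S_1$. It is bounded from $\ell_2(S_2)$ to $S_2$ because the supports have bounded overlap. Interpolation gives (1).

(2) We use the one-third trick. For $t\in\{0,\frac13\}^n$, the partitions
$$
\mathcal D_k^t=\{2^{-k}([0,1)^n+\nu+(-1)^kt):\nu\in\mathbb Z^n\}
$$
are nested in $k$. Any two points at distance less than $2^{-k}/3$ lie in a common cube of some $\mathcal D^t_k$. The associated expectations $E_k^t$ commute, and the support condition gives $\prod_t(\mathrm{id}-E^t_{i-3})Y_i=0$. Hence
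$$
Y_i=\sum_{\emptyset\ne I\subset\{0,1/3\}^n}(-1)^{|I|+1}E^I_{i-3}Y_i,\qquad E_k^I=\prod_{t\in I}E_k^t .
$$
Here $E^I_k$ is the expectation for the common refinement of the $\mathcal D^t_k$, $t\in I$. These refinements are again nested.

Fix $I$, put $N=L+n+5$, and let $i$ decrease through one residue class modulo $N$. The cubes of generation $i+N-3$ have diameter less than $2^{-i-1}$, so $E^I_{i+N-3}Y_i=0$. Therefore the $d_i=E^I_{i-3}Y_i$ are martingale differences, and $\|d_i\|_{S_p}\le\|Y_i\|_{S_p}$. By the Kadison–Schwarz inequality and the hypothesis,
$$
E^I_{i+N-3}(d_i^*d_i+d_id_i^*)\le E^I_{i+N-3}(Y_i^*Y_i+Y_iY_i^*)\le E^I_{i+N-3}Z_i .
$$
Apply (2.5) and (2.6), then sum over $I$ and the $N$ residue classes. ∎

**Proposition 3.3.** *Let $L\in\mathbb N$, and let $(f_i),(g_i)$ be finitely supported sequences in $L_p$. Suppose that $f_i$ has spectrum in $B(0,2^{i+L})$ and $g_i$ has spectrum in $\{2^{-i-1}\le|z|\le2^{-i+1}\}$. Then*
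$$
\Big\|\sum_if_ig_i(D)\Big\|_{S_p}+\Big\|\sum_ig_i(D)f_i\Big\|_{S_p}\lesssim_{n,p}(1+L)2^{L\kappa}\,\big\|(\|f_i\|_p\,g_i)_i\big\|_{L_p(\ell_{p_*})}.
$$

*Proof.* By taking adjoints it suffices to treat $Y_i=f_ig_i(D)$. These operators satisfy the support condition of Lemma 3.2. For $p\le2$, combine Lemmas 3.2(1) and 2.1.

Let $p>2$. By Lemma 2.1, $(\sum\|Y_i\|_{S_p}^p)^{1/p}$ has the required bound. It remains to construct $Z_i$. Fix $i$ and put
$$
r=2^{i+L},\qquad G=|g_i|^2,\qquad \tilde G_i=\rho_r*G .
$$
Choose a real Schwartz function $\theta$ with $\hat\theta=1$ near $[-1,1]^n$. If $Q$ has side at most $1/r$, the kernels of $G(D)$ and $(\theta_r*G)(D)$ agree near $Q\times Q$. Since $\theta_r*G\le C\tilde G_i$,
$$
1_QY_iY_i^*1_Q=1_Qf_i\,(\theta_r*G)(D)\,\bar f_i1_Q\le C\,1_Qf_i\tilde G_i(D)\bar f_i1_Q .
$$
Partition the frequency space into cubes $R$ of side $r$, and let $c_R=\sup_R\tilde G_i$. The function $\tilde G_i$ varies by a bounded factor on each $3R$, so $\sum_Rc_R1_{3R}\lesssim\tilde G_i$. By the assumption on the spectrum of $f_i$,
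$$
f_i1_R(D)\bar f_i=1_{3R}(D)f_i1_R(D)\bar f_i1_{3R}(D)\le|f_i1_{3R}(D)|^2 .
$$
Thus Lemma 3.2(2) applies with
$$
Z_i=|f_ig_i(D)|^2+C\sum_Rc_R|f_i1_{3R}(D)|^2 .
$$
Finally, Lemma 3.1 and (2.1) give
$$
\Big\|\sum_iZ_i\Big\|_{S_{p/2}}^{1/2}\lesssim\Big\|\Big(\sum_i\|f_i\|_p^2\,(|g_i|^2+\tilde G_i)\Big)^{1/2}\Big\|_p\lesssim\big\|(\|f_i\|_p\,g_i)_i\big\|_{L_p(\ell_2)}.\qquad∎
$$

Fix a Schwartz function $w$ with spectrum in $B(0,1)$ and $\|w\|_p=1$. Put $w^k(x)=2^{-kn/p}w(2^{-k}x)$.

**Lemma 3.4.** *Let $g\in L_\infty$. Then $\|g\|_p\lesssim\liminf_{k\to\infty}\|g(D)w^k\|_{S_p}$. If moreover $\|\delta_hg\|_p=O(|h|^s)$, then $\limsup_{k\to\infty}\|g(D)w^k\|_{S_p}\lesssim\|g\|_p$. The constants in both conclusions are independent of $g$.*

*Proof.* Let $\tilde g$ be a Schwartz function with compact spectrum, and let $\tilde w^k=2^{-kn/p'}w(2^{-k}\cdot)$. For large $k$, Lemma 2.1 gives $\|\tilde g(D)\tilde w^k\|_{S_{p'}}\lesssim\|\tilde g\|_{p'}$. By (2.4), the pairing of $g(D)w^k$ with this operator is $(2\pi)^{-n}\|w\|_2^2\langle g,\tilde g\rangle$. This proves the first claim.

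For the second, write $g=P_kg+\sum_{l>k}\Delta_lg$, and note that $\|\Delta_lg\|_p\le C_g2^{-ls}$. By Lemma 2.1,
$$
\|g(D)w^k\|_{S_p}\lesssim\|g\|_p+C_g\sum_{l>k}2^{(l-k)\kappa}2^{-ls}.
$$
The last sum tends to $0$ because $\kappa<s$. ∎

**Lemma 3.5.** *Let $m\in L_\infty$ satisfy $\delta_hm\ne0$ for all $h\ne0$, and let $K=\check m$. Then $\operatorname{supp}K$ lies in no proper closed subgroup of $\mathbb R^n$. Moreover, $C_{m(D),b}=0$ only if $b$ is constant.*

*Proof.* If $\operatorname{supp}K$ lies in a proper closed subgroup, then $e_h=1$ on it for some $h\ne0$. Since $K$ has finite order, $(e_{-h}-1)^NK=0$ for large $N$. That is, $\delta_h^Nm=0$. For almost every $\xi$, the sequence $k\mapsto m(\xi+kh)$ is then a bounded polynomial. So $\delta_hm=0$, a contradiction.

For the second claim we may mollify, and so assume that $b$ is smooth. Then $C_{m(D),b}=0$ means that $(b(x-\cdot)-b(x))K=0$ for every $x$. Hence the closed group of periods of $b$ contains $\operatorname{supp}K$, and it must be $\mathbb R^n$. ∎

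## 4. Proof of the sufficiency of Theorem 1.3

### 4.1. The lower estimate

Write $b_Q$ for the mean of $b$ over a cube $Q$, and $o(Q)$ for the mean of $|b-b_Q|$ over $Q$. We use two known facts.

- If $|u_Q|,|v_Q|\le|Q|^{-1/2}1_{aQ}$ for all $Q$ in a dyadic system, then $\|(\langle Au_Q,v_Q\rangle)_Q\|_{\ell_{p,q}}\lesssim_a\|A\|_{S_{p,q}}$ for $1<p<\infty$ and $1\le q\le\infty$ [RS].
- The supremum of $\|(o(Q))_Q\|_{\ell_{p,q}}$ over dyadic systems dominates $\|b\|_{\mathbf B_p}$ if $q=p>n$. It dominates $\|\nabla b\|_n$ if $p=n\geq 2$ and $q=\infty$. See [WZ, Lemmas 4.7 and 4.9], which go back to Rochberg–Semmes and [CST].

The following testing argument is in the spirit of [H1]. Let $Q$ have side $\ell$, and let $a$ be a large fixed number. Apply non-degeneracy at the centre of $Q$ with $r=a\ell$. By (1.1), there are a translate $Q'$ of $Q$ at distance $\approx a\ell$ and a number $k_0$ with $|k_0|\approx(a\ell)^{-n}$ such that $|K-k_0|\le|k_0|/8$ on $Q\times Q'$ or on $Q'\times Q$. The two cases are symmetric, so consider the first.

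Let $O$ be the mean of $|b(x)-b(y)|$ over $Q\times Q'$. Let $I$ be the mean of $|b-b_{Q'}|$ over $Q$, and $I'$ the mean of $|b-b_Q|$ over $Q'$. Then $o(Q)\le2O$ and $O\le3\max\{I,I'\}$. Hence there are unimodular functions $v$ on $Q$ and $u$ on $Q'$, one of them constant, with
$$
\Big|\int_Q\int_{Q'}(b(y)-b(x))u(y)\bar v(x)\,dy\,dx\Big|\ge\tfrac13|Q|^2O .
$$
It follows that $|\langle C_{T,b}u,v\rangle|\ge(\frac13-\frac18)|k_0||Q|^2O\gtrsim|Q|\,o(Q)$. The two facts now give the lower estimate for every modulus $\omega$.

### 4.2. The upper estimate in the non-exceptional cases

Let $d\mu=|x-y|^{-2n}dx\,dy$, and let $I_F$ be the integral operator with kernel $FK$. Then
$$
\|I_F\|_{S_{p,q}}\lesssim\|F\|_{L_{p,q}(\mu)}\qquad(2<p<\infty,\ 1\le q\le\infty,\ \text{ or }\ p=q=2). \tag{4.1}
$$
For $p=q=2$ this is immediate. For $p>2$ it is the argument of [JW]; see also [H3]. Namely, the weak form of Russo's inequality in [JW] bounds the $S_{p,\infty}$ norm by the $L_p(L_{p',\infty})$ norms of the kernel and its transpose. These are $\lesssim\|F\|_{L_p(\mu)}$ by Hölder's inequality, since $|z|^{-n(1-2/p)}\in L_{p/(p-2),\infty}$. Real interpolation then gives (4.1).

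From now on $F(x,y)=b(y)-b(x)$, where $b\in\mathbf B_p$ or $\nabla b\in L_n$. Then $b\in L_2^{\rm loc}$. Also $FK$ is locally integrable, since $\|\delta_hb\|_p=O(|h|^s)$.

We claim that $C_{T,b}=I_F$. Split $u$ and $v$ in (2.2) over the dyadic cubes of side $2^{-k}$. Pairs of distinct cubes contribute the corresponding integrals of $FK$; for adjacent cubes, shrink them and pass to the limit. The diagonal pairs contribute at most
$$
2\|T\|\|u\|_\infty\|v\|_\infty\sum_{Q\cap\operatorname{supp}u\ne\emptyset}|Q|^{1/2}\|b-b_Q\|_{L_2(Q)},
$$
which tends to $0$ as $k\to\infty$. This proves the claim.

Thus (4.1) settles all cases with $p>n$ and $p\ge2$. For $p=n\ge3$, use Hajłasz's inequality $|F(x,y)|\lesssim|x-y|(g(x)+g(y))$ with $g=\mathcal M|\nabla b|$. It gives $\mu\{|F|>t\}\lesssim t^{-n}\|\nabla b\|_n^n$, and (4.1) applies again.

### 4.3. The upper estimate in the exceptional cases

Let $\mathcal W$ consist of the products $W=Q\times Q'$ of dyadic cubes of equal size that do not touch, but whose parents do. These sets partition $\{x\ne y\}$, and $Q'\subset7Q$. Put $A_W=I_{F1_W}$. Let $\lambda_W$ be the $L_2$ mean of $|F|$ over $W$ if $n=1$, and the $L_4$ mean if $n=2$. Then $\|A_W\|_{S_2}\lesssim\lambda_W$.

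We use piecewise constant approximation, in the classical manner of [BS]. For $k\geq0$, divide $Q'$ into $2^{kn}$ equal cubes. On each of them, freeze the second variable of $K$ at the centre, leaving $F$ unchanged. Since $F$ is a kernel of rank at most two, the resulting operator $A_{W,k}$ satisfies
$$
\operatorname{rank}A_{W,k}\le2^{kn+1},\qquad\|A_W-A_{W,k}\|_{S_2}\lesssim\omega(2^{-k})\lambda_W . \tag{4.2}
$$

**Case 1: $n=1<p<2$.** By (4.2), the singular values satisfy
$$
\sum_{N>2^{k+1}}s_N(A_W)^2\lesssim\omega(2^{-k})^2\lambda_W^2. \tag{4.3}
$$
Hölder's inequality on dyadic ranges of $N$, together with (1.2), gives
$$
\|A_W\|_{S_p}^p\lesssim\lambda_W^p\Big(1+\sum_{k\geq0}2^{k(1-p/2)}\omega(2^{-k})^p\Big)\lesssim\lambda_W^p .
$$
The map $(X_W)\mapsto\sum_W1_QX_W1_{Q'}$ is a contraction from $\ell_r(S_r)$ to $S_r$ for $r=1,2$, and hence for $r=p$. Therefore $\|C_{T,b}\|_{S_p}^p\lesssim\sum_W\lambda_W^p$.

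The fractional Sobolev–Poincaré inequality of order $1/p-1/2$ gives
$$
\lambda_W^p\lesssim|Q|^{-p/2}\int_{7Q}\int_{7Q}|F(x,y)|^p|x-y|^{p/2-2}\,dx\,dy .
$$
Since $\sum_{Q:\,x,y\in7Q}|Q|^{-p/2}\lesssim|x-y|^{-p/2}$, we obtain $\sum_W\lambda_W^p\lesssim\|b\|_{\mathbf B_p}^p$, as required.

If $\omega(t)=t^{1/p-1/2}$, then (4.3) gives $s_N(A_W)\lesssim\lambda_WN^{-1/p}$. So at most $Ct^{-p}\sum\lambda_W^p$ singular values of $\bigoplus_W A_W$ exceed $t$. Real interpolation of the same map proves part (3).

**Case 2: $n=p=2$.** Let $\|\nabla b\|_2=1$ and $g=(\mathcal M|\nabla b|^{4/3})^{3/4}$, so that $\|g\|_2\lesssim1$. The Sobolev–Poincaré inequality gives $\lambda_W\le C\ell(Q)\inf_Qg$. Hence
$$
\#\{W:\lambda_W>t\}\lesssim\int_{\mathbb R^2}\sum_{k:\,C2^{-k}g(x)>t}4^k\,dx\lesssim t^{-2}.
$$
Fix $t>0$ and let $\mathcal W_k=\{W:4^kt<\lambda_W\le4^{k+1}t\}$, so that $\#\mathcal W_k\lesssim16^{-k}t^{-2}$. Write $C_{T,b}=X+Y+Z$, where
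$$
X=\sum_{k<0}\sum_{W\in\mathcal W_k}A_W,\qquad Y=\sum_{k\ge0}\sum_{W\in\mathcal W_k}A_{W,k},\qquad Z=\sum_{k\ge0}\sum_{W\in\mathcal W_k}(A_W-A_{W,k}).
$$
By (4.1) with $p=q=4$, by (4.2), and because the sets $W$ are disjoint,
$$
\|X\|_{S_4}^4\lesssim\sum_{k<0}16^kt^2\lesssim t^2,\qquad\operatorname{rank}Y\lesssim t^{-2},\qquad\|Z\|_{S_2}^2\lesssim\sum_{k\ge0}\omega(2^{-k})^2\lesssim1 .
$$
The number of singular values of $C_{T,b}$ exceeding $2t$ is therefore at most
$$
t^{-4}\|X\|_{S_4}^4+\operatorname{rank}Y+t^{-2}\|Z\|_{S_2}^2\lesssim t^{-2}.
$$
This completes the proof of parts (1) and (3). ∎

## 5. Proof of the necessity of Theorem 1.3

It suffices to find a convolution operator $T_0\in CZ(\omega)$ and $b\in C_c^\infty$ whose commutator lies outside the class in question. Indeed, let $R$ be the Hilbert transform or a Riesz transform. Then $R\in CZ(t)\subset CZ(\omega)$, and $C_{R,b}$ lies in that class by part (1). So $T=R+\varepsilon T_0$ is a non-degenerate counterexample for small $\varepsilon>0$.

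**Case 1: $n=1<p<2$.** Here $\kappa=1/p-1/2$, and the failure of (1.2) means that $(2^{l\kappa}\omega(2^{-l}))_{l\ge0}\notin\ell_p$. We use the classical Rudin–Shapiro construction for the sharpness of the Bernstein–Szász theorem.

Interpolate $\omega$ linearly between the points $2^{-k}$, $k\ge0$, and continue it as a constant on $[1,\infty)$. The result is concave and at most $\omega$. It has the form $\sum_{k\ge0}a_k\min\{1,2^kt\}$ with $a_k\ge0$. Thus
$$
2^{l\kappa}\omega(2^{-l})=\sum_k2^{k\kappa}a_k\cdot2^{(l-k)\kappa}\min\{1,2^{k-l}\},
$$
and Young's inequality shows that $(2^{k\kappa}a_k)_k\notin\ell_p$.

Choose signs so that $R_k(x)=\sum_{2^k\le\nu<2^{k+1}}\pm e^{2\pi\mathrm i\nu x}$ satisfies $\|R_k\|_\infty\lesssim2^{k/2}$. Put $\Psi=\sum_ka_k2^{-k/2}R_k$. Bernstein's inequality gives $|\Psi(x)-\Psi(y)|\lesssim\omega(|x-y|)$, whereas
$$
\sum_\nu|\hat\Psi(\nu)|^p=\sum_k2^{k\kappa p}a_k^p=\infty .
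$$
Let $T_0\in CZ(\omega)$ be convolution with $\chi\Psi$, where $\chi\in C_c^\infty((1,5))$ equals $1$ on $[2,4]$. Take $b\in C_c^\infty$ equal to $1$ on $[0,1]$ and to $0$ on $[3,4]$. Then $1_{[3,4]}C_{T_0,b}1_{[0,1]}$ has kernel $\Psi(x-y)$. Its singular values are the $|\hat\Psi(\nu)|$, so $C_{T_0,b}\notin S_p$.

**Case 2: $n=p=2$.** Fix $b\in C_c^\infty$ with $b(x)=x_1$ on $[0,2]^2$. The convolution operators in $CZ(\omega)$ form a Banach space $\mathcal X$, normed by $\|T\|$ plus the best constant in (1.1). Suppose that $C_{T,b}\in S_{2,\infty}$ for all $T\in\mathcal X$. By the closed graph theorem,
$$
\|C_{T,b}\|_{S_{2,\infty}}\lesssim\|T\|_{\mathcal X}. \tag{5.1}
$$
Let $N$ be large, and let $\varepsilon_\nu$, $\nu\in\mathbb Z^2$, be independent random signs. Put $c_\nu=\varepsilon_\nu\,\omega(1/|\nu|)|\nu|^{-2}$ for $0<|\nu|\le N/2$, and $c_\nu=0$ otherwise. Take $\phi\in C_c^\infty(B(0,\frac12))$ equal to $1$ on $B(0,\frac14)$. Set $K(z)=\sum_\nu c_\nu\phi(z-\nu)$, and let $T_N$ be convolution with $N^2K(N\,\cdot)$.

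We first check that $\mathbb E\|T_N\|_{\mathcal X}\lesssim1$. The function $K$ vanishes for $|z|\le\frac12$, and $|K(z)|+|\nabla K(z)|\lesssim\omega(1/|z|)|z|^{-2}$. Since $\min\{1,r\}\omega(t)\le\omega(rt)$, the estimates (1.1) hold uniformly. Moreover, Nikolskii's and Khintchine's inequalities give
$$
\mathbb E\|T_N\|\lesssim\sum_{k\ge0}2^{k/2}\,\mathbb E\Big\|\sum_{2^k\le|\nu|<2^{k+1}}c_\nu e_\nu\Big\|_{L_4(\mathbb T^2)}\lesssim\sum_{k\ge0}2^{k/2}2^{-k}\lesssim1 .
$$
For $\nu\in\{1,\dots,N\}^2$, let $u_\nu$ be the $L_2$-normalized indicator of $B(\nu/N,1/(8N))$. These functions are orthonormal, and
$$
H_{\nu\nu'}:=\langle C_{T_N,b}u_{\nu'},u_\nu\rangle=\frac{\pi}{64N}(\nu_1'-\nu_1)\,c_{\nu-\nu'} .
$$
The matrix $H$ has size $N^2$, so $\|H\|_{S_1}\lesssim N\|C_{T_N,b}\|_{S_{2,\infty}}$.

Let $v_\xi=(e^{\mathrm i\nu\cdot\xi})_\nu$. By the singular value decomposition and Parseval's identity,
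$$
\|H\|_{S_1}\gtrsim\int_{\mathbb T^2}|\langle Hv_\xi,v_\xi\rangle|\,d\xi\approx\frac1N\int_{\mathbb T^2}\Big|\sum_\nu(N-|\nu_1|)(N-|\nu_2|)\,\nu_1c_\nu e^{-\mathrm i\nu\cdot\xi}\Big|\,d\xi .
$$
Khintchine's inequality now yields
$$
\mathbb E\|C_{T_N,b}\|_{S_{2,\infty}}\gtrsim\Big(\sum_{0<|\nu|\le N/2}\frac{\omega(1/|\nu|)^2}{|\nu|^2}\Big)^{1/2}.
$$
The right side tends to infinity because $\int_0^1\omega(t)^2\,dt/t=\infty$. This contradicts (5.1). ∎

## 6. Proof of the sufficiency of Theorem 1.4

In this section and the next, $p>n$ and $T=m(D)$. Let $\mathsf U$ be the best constant in (U), and $\mathsf V$ the best constant in the upper estimate. Let $\mathsf N$ be the best constant in
$$
\big\|(\lambda_j2^{-js}\Delta_{-j}m)_j\big\|_{L_p(\ell_{p_*})}\le\mathsf N\|\lambda\|_{\ell_p}. \tag{6.1}
$$
We prove $\mathsf V\lesssim\mathsf N\lesssim\mathsf U$ here, and $\mathsf U\lesssim\mathsf V$ in Section 7.

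### 6.1. The upper estimate

The functions $e^{\mathrm iz_a}-1$, $1\le a\le n$, have no common zero on $\operatorname{supp}\psi$. So $\psi(z)=\sum_a\psi_a(z)(e^{\mathrm iz_a}-1)$ with $\psi_a\in C_c^\infty$. If $\mathbf e_a$ are the coordinate vectors, it follows that
$$
|\Delta_{-j}m|\lesssim\sum_a\rho_{2^j}*|\delta_{2^j\mathbf e_a}m| .
$$
Hence $\mathsf N\lesssim\mathsf U$. For $p\ge2$ this uses (2.1), and for $p<2$ we estimate term by term.

Now suppose $\mathsf N<\infty$. By (B3) we may assume $\hat b\in C_c^\infty(\mathbb R^n\setminus\{0\})$. Put $g_i=\Delta_{-i}m$, and let all sums over $i$ run over $|i|\le J$. Then
$$
\sum_i[g_i(D),b]=\sum_{d\ge1}\sum_i[g_i(D),\Delta_{i+d}b]+\sum_i[g_i(D),P_ib]. \tag{6.2}
$$
By (B1), the sequence $(2^{is}\|\Delta_{i+d}b\|_p)_i$ has $\ell_p$ norm $\lesssim2^{-ds}\|b\|_{\mathbf B_p}$. Apply Proposition 3.3 with $L=d+1$, and then (6.1). The first term on the right of (6.2) has $S_p$ norm
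$$
\lesssim\sum_{d\ge1}d\,2^{d(\kappa-s)}\,\mathsf N\|b\|_{\mathbf B_p}\lesssim\mathsf N\|b\|_{\mathbf B_p}.
$$
For the second term, insert the Taylor series of the entire function $g_i$ into $g_i(D)e_h=e_hg_i(D+h)$. This gives the norm convergent expansion
$$
[g_i(D),P_ib]=\sum_{\gamma\ne0}\frac1{\gamma!}f_{i,\gamma}\,g_{i,\gamma}(D),\qquad f_{i,\gamma}=2^{-i|\gamma|}D^\gamma P_ib,\quad g_{i,\gamma}=2^{i|\gamma|}\partial^\gamma g_i .
$$
By Bernstein's inequality, $\|f_{i,\gamma}\|_p\le2^{|\gamma|}\sum_{j\le i}2^{j-i}\|\Delta_jb\|_p$. Since $s<1$,
$$
\big\|(2^{is}\|f_{i,\gamma}\|_p)_i\big\|_{\ell_p}\lesssim2^{|\gamma|}\|b\|_{\mathbf B_p}.
$$
The inverse Fourier transform of $z^\gamma\varphi(z/2)$ is bounded by $C^{|\gamma|}\rho$, so $|g_{i,\gamma}|\le C^{|\gamma|}\rho_{2^i}*|g_i|$. By Proposition 3.3, (2.1) and (6.1), the second term in (6.2) has $S_p$ norm
$$
\lesssim\sum_\gamma\frac{(2C)^{|\gamma|}}{\gamma!}\,\mathsf N\|b\|_{\mathbf B_p}\lesssim\mathsf N\|b\|_{\mathbf B_p}.
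$$
Finally, $\sum_ig_i=P_Jm-P_{-J-1}m$. As $J\to\infty$, we have $P_Jm\to m$ weak$^*$, and
$$
\big\|[(P_{-J}m)(D),b]\big\|\lesssim\|\nabla P_{-J}m\|_\infty\int|\xi||\hat b(\xi)|\,d\xi\to0 .
$$
So (6.2) converges weakly to $C_{T,b}$, and $\mathsf V\lesssim\mathsf N$.

### 6.2. The lower estimate

Assume (U) and (L). Constants may now depend on $m$. Let $b\in L_1^{\rm loc}$ and $A=C_{T,b}\in S_p$. We do not know in advance that $b$ is tempered, so we localize $A$ instead of $b$.

For $\theta\in L_1$ put $\theta\star A=\int\theta(y)\,\tau_yA\tau_{-y}\,dy$. We have $\theta\star C_{T,b}=C_{T,\theta*b}$ whenever $\theta\in C_c^\infty$ or $b\in L_\infty$.

**Step 1.** *If $\hat\theta\in C_c^\infty(\mathbb R^n\setminus\{0\})$, then $\theta\star A=C_{T,\beta}$ for some $\beta\in L_p$ with spectrum in $\operatorname{supp}\hat\theta$.*

For $u,v\in C_c^\infty$, define $\Theta\in C_c^\infty$ by $\Theta(-\,\cdot)=u\,\overline{T^*v}-(Tu)\bar v$. By (2.2),
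$$
\Theta*b(y)=\langle A\tau_yu,\tau_yv\rangle . \tag{6.3}
$$
This function belongs to $L_p\cap L_\infty$. Indeed, $\int|\langle f,\tau_yu\rangle|^2dy\le\|u\|_1^2\|f\|_2^2$. So the right side of (6.3), as a function of $A$, maps $S_1$ to $L_1$ and $B(L_2)$ to $L_\infty$, and we interpolate.

Also $\hat\Theta(h)=\langle e_h(\delta_hm)(D)u,v\rangle$. By (L), for each $h\ne0$ some choice of $u,v$ makes this non-zero. A partition of unity gives a finite decomposition $\theta=\sum_\nu\sigma_\nu*\Theta_\nu$, with $\hat\sigma_\nu$ smooth and supported in $\operatorname{supp}\hat\theta$. Take $\beta=\sum_\nu\sigma_\nu*(\Theta_\nu*b)$.

**Step 2.** *There is $\varepsilon\in(0,\frac12)$, depending only on $m,n,p$, with the following property. Let $1\le|h|\le2$ and $\hat\theta\in C_c^\infty(B(h,\varepsilon))$. Put $\theta^j=\theta_{2^{-j}}$, and write $\theta^j\star A=C_{T,\beta_j}$ as in Step 1. Then*
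$$
\sum_j2^{jn}\|\beta_j\|_p^p\lesssim_\theta\|A\|_{S_p}^p .
$$

Put $h_j=2^jh$, $g_j=\delta_{h_j}m$ and $\beta_j=e_{h_j}f_j$, so that $f_j$ has spectrum in $B(0,\varepsilon2^j)$. Restrict $j$ to a finite set, and let $\lambda_j=2^{js}\|f_j\|_p$. By (2.3), the upper estimate and (B2),
$$
\theta^j\star A=e_{h_j}\big(g_j(D)f_j+[T,f_j]\big),\qquad\|[T,f_j]\|_{S_p}\lesssim\varepsilon^s\lambda_j . \tag{6.4}
$$
Condition (L), applied term by term if $p>2$, gives a constant $c>0$ with
$$
\big\|(\|f_j\|_p\,g_j)_j\big\|_{L_p(\ell_{p^*})}\ge c\|\lambda\|_{\ell_p}.
$$
By (6.1) and Bernstein's inequality, $\|\Delta_kg_j\|_p\lesssim\min\{1,2^{k+j}\}2^{-ks}$. Hence the operator $\Pi_j=\sum_{-M<k\le M}\Delta_{k-j}$ satisfies
$$
\|g_j-\Pi_jg_j\|_p\lesssim(2^{-Ms}+2^{-M(1-s)})\,2^{js}.
$$
Fix $M$, independently of $\varepsilon$, so large that
$$
\big\|(\|f_j\|_p\,\Pi_jg_j)_j\big\|_{L_p(\ell_{p^*})}\ge\tfrac c2\|\lambda\|_{\ell_p}.
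$$
Let $q=(p^*)'=\min\{p',2\}$. By duality there are Schwartz functions $a_j$ with
$$
\|(a_j)_j\|_{L_{p'}(\ell_q)}\le1,\qquad\sum_j\|f_j\|_p\langle g_j,\Pi_ja_j\rangle\ge\tfrac c4\|\lambda\|_{\ell_p}.
$$
Applying $P_j$ to an almost norming Schwartz function, we also find $\tilde f_j$ with spectrum in $B(0,2^{j+1})$, $\|\tilde f_j\|_{p'}\lesssim1$ and $\langle f_j,\tilde f_j\rangle=\|f_j\|_p$. Define
$$
B_j=e_{h_j}(\Pi_ja_j)(D)\tilde f_j=(\tau_{h_j}\Pi_ja_j)(D)\,e_{h_j}\tilde f_j .
$$
By Lemma 2.1 and $q\le p'$, we have $\sum_j\|B_j\|_{S_{p'}}^{p'}\lesssim_M1$. So (6.4), (2.4) and Hölder's inequality give
$$
\Big|\sum_j\operatorname{Tr}\big((\theta^j\star A)B_j^*\big)\Big|\ge\Big(\frac{c}{4(2\pi)^n}-C_M\varepsilon^s\Big)\|\lambda\|_{\ell_p}\gtrsim\|\lambda\|_{\ell_p}, \tag{6.5}
$$
once $\varepsilon$ is small enough.

On the other hand, the sum in (6.5) equals $\operatorname{Tr}(AB^*)$, where
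$$
B=\sum_{-M<k\le M}\sum_j(\tau_{h_j}\Delta_{k-j}a_j)(D)\,F_j,\qquad F_j=\overline{\theta^j(-\,\cdot)}*(e_{h_j}\tilde f_j).
$$
Here $F_j$ has spectrum in $B(0,2^{j+2})$ and $\|F_j\|_{p'}\lesssim_\theta1$. Moreover, $|\tau_{h_j}\Delta_{k-j}a_j|\lesssim_M\rho_{2^j}*|a_j|$. For each $k$, apply Proposition 3.3 with exponent $p'$, index $i=j-k$ and $L=M+2$, followed by (2.1). We obtain $\|B\|_{S_{p'}}\lesssim1$. Thus $\|\lambda\|_{\ell_p}\lesssim\|A\|_{S_p}$, uniformly in the finite set of indices.

**Step 3.** Cover $\{1\le|\xi|\le2\}$ by finitely many balls $B(h,\varepsilon)$. Normalizing bump functions on them gives a finite set of functions $\theta$, as in Step 2, with $\sum_\theta\sum_j\hat\theta(2^{-j}\xi)=1$ for $\xi\ne0$. By Step 2 and (B2), the sum $\beta$ of all the corresponding $\beta_j$ converges in $\mathbf B_p$, and $\|\beta\|_{\mathbf B_p}\lesssim\|A\|_{S_p}$.

There is a Schwartz function $\Phi$ of integral $1$ such that
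$$
\sum_\theta\sum_{|j|\le J}\theta^j=\Phi_{2^{-J}}-\Phi_{2^{J+1}} .
$$
The function (6.3) is bounded, continuous and in $L_p$. Hence $\Phi_r\star A$ tends weakly to $A$ as $r\to0$, and to $0$ as $r\to\infty$. Therefore $C_{T,\beta}=A=C_{T,b}$. By Lemma 3.5, $b-\beta$ is constant, and the lower estimate follows. ∎

## 7. Proof of the necessity of Theorem 1.4

Suppose $\mathsf V<\infty$. Given $\lambda$ and $\mathbf h$, put $c_j=\lambda_j2^{-js}$ and $g=(\sum_j|c_j\delta_{h_j}m|^2)^{1/2}$, so that $\|g\|_p=\mathcal S_m(\lambda,\mathbf h)$. With independent random signs $\varepsilon_j$, and $w^k$ as in Lemma 3.4, let
$$
b_k=w^k\sum_j\varepsilon_jc_je_{h_j},\qquad A_k=\sum_j\varepsilon_jc_je_{h_j}(\delta_{h_j}m)(D)\,w^k .
$$
For large $k$, (B2) gives $\|b_k\|_{\mathbf B_p}\lesssim\|\lambda\|_{\ell_p}$. Also $\|[T,w^k]\|_{S_p}\le\mathsf V\|w^k\|_{\mathbf B_p}\to0$. By (2.3) and independence,
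$$
\|C_{T,b_k}-A_k\|_{S_p}\to0,\qquad\mathbb E\,A_k^*A_k=|g(D)w^k|^2 . \tag{7.1}
$$

*Condition (U).* If $p\ge2$, then (7.1) and the triangle inequality in $S_{p/2}$ give $\|g(D)w^k\|_{S_p}^2\le\mathbb E\|A_k\|_{S_p}^2$. If $p<2$, then by (1.3) it suffices to consider $\lambda$ with a single non-zero term, and the same relation holds with equality. In both cases Lemma 3.4 yields $\|g\|_p\lesssim\mathsf V\|\lambda\|_{\ell_p}$. Thus $\mathsf U\lesssim\mathsf V$.

*Condition (L).* Assume now that $T$ has property $(\mathrm P_p)$. If $p\ge2$, then by (1.3) we may take $\lambda$ with a single non-zero term. If $p<2$, we restrict $\lambda$ to a residue class modulo $5$ carrying at least one fifth of $\|\lambda\|^p_{\ell_p}$. This only decreases $g$.

In both cases, for large $k$, the terms of $b_k$ have spectra in the separated annuli $\{2^{j-1}\le|\xi|\le2^{j+2}\}$. So (B1) gives $\|b_k\|_{\mathbf B_p}\gtrsim\|\lambda\|_{\ell_p}$. Furthermore,
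$$
\mathbb E\|A_k\|_{S_p}^p=\mathbb E\operatorname{Tr}(A_k^*A_k)^{p/2}\le\|g(D)w^k\|_{S_p}^p .
$$
This is an equality for a single term. For $p<2$ it follows from the concavity of $X\mapsto\operatorname{Tr}X^{p/2}$.

By (U), we have $\|\delta_hg\|_p\le2\sum_j|c_j|\,\|\delta_hm\|_p=O(|h|^s)$. So the lower estimate, (7.1) and Lemma 3.4 give
$$
\|\lambda\|_{\ell_p}\lesssim\limsup_{k\to\infty}\|g(D)w^k\|_{S_p}\lesssim\|g\|_p .
$$
This is (L), and Theorem 1.4 is proved. ∎

## 8. Homogeneous multipliers

We now prove Theorem 1.5. Let $n\ge2$, and let $m$ be bounded and homogeneous of degree zero. A constant $m$ clearly fails $(\mathrm P_p)$, so assume that $m$ is non-constant.

For $0\le s\le1$, the condition $m|_{\mathbb S^{n-1}}\in H^s_p(\mathbb S^{n-1})$ is equivalent to $\chi m\in H_p^s(\mathbb R^n)$ for all $\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. This follows by interpolating the extension and radial averaging maps between $s=0$ and $s=1$.

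If this condition holds with $s=n/p$, then $m$ is continuous off the origin by the Sobolev embedding on the sphere. Consequently,
$$
\delta_hm\ne0\quad\text{for all }h\ne0. \tag{8.1}
$$
Otherwise $m(\xi)=m(\xi+Nh)=m(h+\xi/N)\to m(h)$ for almost every $\xi$, and $m$ would be constant.

### 8.1. The strong-type case $p>n$

Here $p>2$. Let $G_k=2^{2ks}|\Delta_km|^2$ and $\mathbb A=\{1\le|\xi|<2\}$. Homogeneity gives $G_k(2^l\xi)=2^{-2ls}G_{k+l}(\xi)$. Since $sp=n$,
$$
\int_{\mathbb R^n}\Big(\sum_j|\lambda_j|^2G_{-j}\Big)^{p/2}=\int_{\mathbb A}\sum_l\Big(\sum_j|\lambda_j|^2G_{l-j}\Big)^{p/2}.
$$
It follows that
$$
\mathsf N^p=\int_{\mathbb A}\Big(\sum_kG_k\Big)^{p/2}. \tag{8.2}
$$
Here "$\le$" is Young's inequality in $\ell_{p/2}$. For "$\ge$", take $\lambda=1_{[1,J]}$, divide by $J$, and let $J\to\infty$.

For $\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$, writing $\Delta_k$ as a convolution gives
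$$
\|\Delta_k(\chi m)-\chi\Delta_km\|_p\lesssim_\chi\min\{1,2^{-k}\}\|m\|_\infty .
$$
Since $0<s<1$, these errors are summable against $2^{ks}$. By the Littlewood–Paley theorem, $\chi m\in H_p^s$ if and only if $\chi(\sum_kG_k)^{1/2}\in L_p$. By (8.2) and $\mathsf N\approx\mathsf V$, the upper estimate therefore holds if and only if $m|_{\mathbb S^{n-1}}\in H_p^{n/p}$.

Suppose it holds. The function $h\mapsto\|\delta_hm\|_p$ is subadditive and $O(|h|^s)$, hence continuous. It is homogeneous of degree $s$, and positive off the origin by (8.1). So (L) holds by (1.3), and Theorem 1.4 gives $(\mathrm P_p)$.

### 8.2. The weak-type case $p=n$

We use a standard coherent state argument.

**Lemma 8.1.** *If $b\in C^\infty$, then, uniformly in $k$,*
$$
\big\|\nabla b(x)\cdot\nabla P_km(\xi)\big\|_{L_{n,\infty}(\mathbb R^{2n})}\lesssim\|C_{m(D),b}\|_{S_{n,\infty}} .
$$

*Proof.* Let $g=P_km$ and $\varepsilon>0$. By homogeneity, $g(\varepsilon D)$ is an integral of the conjugates $e_hm(D)e_{-h}$ against a density of bounded $L_1$ norm. Hence $\|C_{g(\varepsilon D),b}\|_{S_{n,\infty}}\lesssim\|C_{m(D),b}\|_{S_{n,\infty}}$.

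Fix $\phi\in C_c^\infty$ with $\|\phi\|_2=1$, and let
$$
u_{x,\xi}(y)=\varepsilon^{-n/4}\phi\big((y-x)/\sqrt\varepsilon\big)\,e^{\mathrm i\xi\cdot y/\varepsilon}.
$$
By Plancherel's theorem, $\iint|\langle f,u_{x,\xi}\rangle|^2dx\,d\xi=(2\pi\varepsilon)^n\|f\|_2^2$. So $A\mapsto\langle Au_{x,\xi},u_{x,\xi}\rangle$ has norm at most $(2\pi\varepsilon)^n$ from $S_1$ to $L_1$, and at most $1$ from $B(L_2)$ to $L_\infty$. By interpolation, its norm from $S_{n,\infty}$ to $L_{n,\infty}$ is $O(\varepsilon)$.

Let $X$ denote the position operator. A change of variables gives
$$
\varepsilon^{-1}\langle C_{g(\varepsilon D),b}u_{x,\xi},u_{x,\xi}\rangle=\Big\langle\Big[\frac{g(\xi+\sqrt\varepsilon D)-g(\xi)}{\sqrt\varepsilon},\frac{b(x+\sqrt\varepsilon X)-b(x)}{\sqrt\varepsilon}\Big]\phi,\phi\Big\rangle .
$$
Both difference quotients, and their adjoints, converge in $L_2$ when applied to $\phi$. Hence the right side tends pointwise to $-\mathrm i\nabla g(\xi)\cdot\nabla b(x)$ as $\varepsilon\to0$. Fatou's lemma finishes the proof. ∎

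We also use that a function $\Gamma$ homogeneous of degree $-1$ satisfies
$$
|\{|\Gamma|>t\}|=\frac1{nt^n}\int_{\mathbb S^{n-1}}|\Gamma|^n. \tag{8.3}
$$

Suppose that $m(D)$ has property $(\mathrm P_n)$. Apply Lemma 8.1 with $b\in C_c^\infty$ equal to $x_a$ on the unit cube. Then $\partial_aP_km$ is bounded in $L_{n,\infty}$, so $\nabla m\in L_{n,\infty}$ by weak$^*$ compactness. By (8.3), $m|_{\mathbb S^{n-1}}\in H^1_n$.

Conversely, let $m|_{\mathbb S^{n-1}}\in H_n^1$. Then $\nabla m\in L_{n,\infty}$, and Theorem 1.2 gives the upper estimate. For smooth $b$, let $k\to\infty$ in Lemma 8.1. Fatou's lemma and (8.3) give
$$
\int_{\mathbb R^n}\int_{\mathbb S^{n-1}}|\nabla b(x)\cdot\nabla m(\xi)|^n\,d\sigma(\xi)\,dx\lesssim\|C_{m(D),b}\|_{S_{n,\infty}}^n .
$$
If $\zeta\cdot\nabla m=0$ for some $\zeta\in\mathbb C^n\setminus\{0\}$, then $\check m$ is supported in the proper subspace $\{z\in\mathbb R^n:\zeta\cdot z=0\}$. This contradicts (8.1) and Lemma 3.5. Hence $\zeta\mapsto\|\zeta\cdot\nabla m\|_{L_n(\mathbb S^{n-1})}$ is a norm on $\mathbb C^n$, and the lower estimate holds for smooth $b$.

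For general $b$, apply this to $\theta_r*b$, where $\theta\in C_c^\infty$ is a mollifier. Its commutator is an average of translates of $C_{m(D),b}$. Letting $r\to0$ proves $(\mathrm P_n)$.

### 8.3. Rough kernels

Finally, let $K(z)=\Omega(z/|z|)|z|^{-n}$, where $0\ne\Omega\in L_{p'}(\mathbb S^{n-1})$ has mean zero. Its multiplier $m$ is bounded, homogeneous and non-constant. We check that $m|_{\mathbb S^{n-1}}\in H^{n/p}_p$.

If $p>n$, the inverse Fourier transform $k_J$ of $\sum_{j=1}^J\pm2^{-js}\Delta_{-j}m$ satisfies
$$
|k_J(z)|\lesssim|\Omega(z/|z|)|\,|z|^{-n/p'}1_{\{2^{-J-1}\le|z|\le1\}} .
$$
Thus $\|k_J\|_{p'}\lesssim J^{1/p'}$ and $\|k_J\|_{L_{p',\infty}}\lesssim1$. The Hausdorff–Young inequality in Lorentz spaces gives
$$
\|\hat k_J\|_p\lesssim\|k_J\|_{L_{p',p}}\lesssim\|k_J\|_{p'}^{p'/p}\,\|k_J\|_{L_{p',\infty}}^{1-p'/p}\lesssim J^{1/p}.
$$
Averaging over the signs proves (6.1) for $\lambda=1_{[1,J]}$, with a uniform constant. As in the proof of (8.2), this implies $\mathsf N<\infty$.

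If $p=n\ge3$, then $z_aK\in L_{n',\infty}$, so $\nabla m\in L_{n,\infty}$ by the same inequality.

If $p=n=2$, the Fourier coefficients of $m|_{\mathbb S^1}$ have moduli proportional to $|\hat\Omega(k)|/|k|$ for $k\ne0$, so $m|_{\mathbb S^1}\in H_2^1$. This completes the proof of Theorem 1.5. ∎

## References

[BS] M. Sh. Birman and M. Z. Solomyak, Estimates of singular numbers of integral operators, *Russian Math. Surveys* 32 (1977).

[CST] A. Connes, D. Sullivan and N. Teleman, Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes, *Topology* 33 (1994).

[F] R. L. Frank, Cwikel and Kato–Seiler–Simon estimates for commutators, arXiv:2611.24583.

[H1] T. Hytönen, The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator, *J. Math. Pures Appl.* 156 (2021).

[H2] T. Hytönen, Schatten properties of commutators on metric spaces, arXiv:2411.02613.

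[H3] T. Hytönen, Rough spectral asymptotics for commutators of general singular integrals, arXiv:2609.30961.

[JP] S. Janson and J. Peetre, Paracommutators—boundedness and Schatten–von Neumann properties, *Trans. Amer. Math. Soc.* 305 (1988).

[JW] S. Janson and T. H. Wolff, Schatten classes and commutators of singular integral operators, *Ark. Mat.* 20 (1982).

[J] M. Junge, Doob's inequality for non-commutative martingales, *J. Reine Angew. Math.* 549 (2002).

[JX] M. Junge and Q. Xu, Noncommutative Burkholder/Rosenthal inequalities, *Ann. Probab.* 31 (2003).

[LMSZ] S. Lord, E. McDonald, F. Sukochev and D. Zanin, Quantum differentiability of essentially bounded functions on Euclidean space, *J. Funct. Anal.* 273 (2017).

[P] V. V. Peller, Hankel operators of class $\mathfrak S_p$ and their applications, *Mat. Sb.* 113 (1980).

[RS] R. Rochberg and S. Semmes, Nearly weakly orthonormal sequences, singular value estimates, and Calderón–Zygmund operators, *J. Funct. Anal.* 86 (1989).

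[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.

[WZ] Z. Wei and H. Zhang, Complex median method and Schatten class membership of commutators, arXiv:2411.05810.
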